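\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublemma}{}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Rooted triples and normal networks]{Rooted triples determine binary normal networks up to two local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rooted binary phylogenetic tree is determined by its rooted triples, but a binary normal network need not be. Francis and Semple showed that rooted triples distinguish between binary normal networks having neither near-sibling nor near-stack reticulations, and they conjectured that the second restriction can be dropped. In this paper we remove both restrictions by describing exactly when two binary normal networks display the same rooted triples. This happens if and only if they are connected by a sequence of local moves of two types, and also if and only if they have the same softwired clusters. It follows that a binary normal network is determined by its rooted triples, among all binary normal networks, precisely when each of its near-sibling pairs is comparable and is not a near-stack pair. In particular, the conjecture is true. We also give a polynomial-time algorithm that decides whether a set of rooted triples is the set displayed by some binary normal network, and constructs such a network if there is one.
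\end{abstract}

\maketitle

\section{Introduction}

Many methods in phylogenetics assemble an evolutionary history from small pieces, each of which can be estimated from sequence data. For rooted histories, the smallest informative pieces are the rooted triples. Before trusting such a method, one would like to know how much it could recover from complete and correct input. If two histories give rise to the same triples, then no method based on those triples can choose between them.

We study this question for normal networks. These were introduced by Willson~\cite{willson} and form a subclass of the tree-child networks of Cardona et al.~\cite{cardona}. They allow for reticulate evolution while keeping many of the good properties of trees; see~\cite{francis} for a survey. Write $R(N)$ for the set of rooted triples displayed by a binary phylogenetic network $N$. Classically, a rooted binary phylogenetic tree is determined by its rooted triples~\cite{semplesteel}. Gambette and Huber~\cite{gambette} characterised the level-$1$ networks that are determined by their rooted triples, and found that the same networks are determined by their softwired clusters, that is, by the clusters of the trees they display. For normal networks, Linz and Semple showed by example that triples are not enough, and proved the following result \cite[Theorem~2]{linz}.

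\begin{thm}\label{t:LS}
Two binary normal networks on $X$ are isomorphic if and only if they display the same rooted triples and the same $4$-leaf caterpillars.
\end{thm}

Francis and Semple~\cite{FS} asked when the caterpillars can be dispensed with, and identified two relevant configurations. Reticulations $u$ and $v$ are \emph{near-sibling} if, for some tree vertices $t$ and $s$, the network has arcs $(t,v)$, $(t,s)$, and $(s,u)$. They are \emph{near-stack} if, for some tree vertex $r$, it has arcs $(v,r)$ and $(r,u)$. Both terms refer to the unordered pair $\{u,v\}$. Their main result is the following \cite[Theorem~1.3]{FS}.

\begin{thm}\label{t:FS}
Suppose that neither of the binary normal networks $N_1$ and $N_2$ on $X$ has a near-sibling or a near-stack pair of reticulations. If $R(N_1)=R(N_2)$, then $N_1\cong N_2$.
\end{thm}

They conjectured that it is enough to exclude near-sibling pairs \cite[Conjecture~1.4]{FS}. They also asked to what extent one needs to exclude those near-sibling pairs that are \emph{comparable}, meaning that one reticulation is an ancestor of the other. As far as we know, both problems have remained open. (The recent papers \cite{ebert,hellmuth} concern a different kind of data, defined through least common ancestors.) We settle both by answering a more general question: \emph{when do two binary normal networks display the same rooted triples?}

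The answer involves two moves on a binary normal network $N$, shown in Figure~\ref{f:moves}. Let $u$ and $v$ be near-sibling reticulations of $N$, with $t$ and $s$ as above. Since $N$ has no shortcuts, $u$ is not an ancestor of $v$.

If $u$ and $v$ are not comparable, the \emph{swap} at $\{u,v\}$ replaces the arcs $(t,v)$ and $(s,u)$ with $(t,u)$ and $(s,v)$.

Suppose instead that $u$ and $v$ are also near-stack, so that $N$ has arcs $(v,r)$ and $(r,u)$. Let $g$ be the parent of $v$ other than $t$. Let $w_1$ be the child of $g$ other than $v$, let $w_2$ be the child of $r$ other than $u$, and let $w_3$ be the child of $u$. The \emph{flip} at $\{u,v\}$ deletes $(s,u)$ and suppresses $s$, subdivides $(g,w_1)$ with a new vertex $s'$ and adds $(s',u)$, and replaces $(r,w_2)$ and $(u,w_3)$ with $(r,w_3)$ and $(u,w_2)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,d/.style={circle,fill,inner sep=1.2pt}]
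\begin{scope}[yshift=5.3cm]
\node[d,label=left:{$t$}] (t) at (0,2) {};
\node[d,label=right:{$s$}] (s) at (0,1.1) {};
\node[d,label=left:{$u$}] (u) at (-1.3,.5) {};
\node[d,label=right:{$v$}] (v) at (1.5,.5) {};
\draw (0,2.5)--(t)--(s)--(0,0) (t)--(v)--(1.5,0) (s)--(u)--(-1.3,0)
      (u)--(-1.8,1.1) (v)--(2,1.1);
\draw[<->] (3.2,1.2)--node[above]{swap}(4.8,1.2);
\end{scope}
\begin{scope}[xshift=8cm,yshift=5.3cm]
\node[d,label=right:{$t$}] (t) at (0,2) {};
\node[d,label=left:{$s$}] (s) at (0,1.1) {};
\node[d,label=left:{$u$}] (u) at (-1.5,.5) {};
\node[d,label=right:{$v$}] (v) at (1.3,.5) {};
\draw (0,2.5)--(t)--(s)--(0,0) (s)--(v)--(1.3,0) (t)--(u)--(-1.5,0)
      (u)--(-2,1.1) (v)--(1.8,1.1);
\end{scope}
\begin{scope}
\node[d,label=left:{$g$}] (g) at (-.8,3.3) {};
\node[d,label=right:{$t$}] (t) at (.8,3.3) {};
\node[d,label=left:{$v$}] (v) at (0,2.5) {};
\node[d,label=left:{$r$}] (r) at (0,1.7) {};
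\node[d,label=right:{$s$}] (s) at (1.6,1.7) {};
\node[d,label=right:{$u$}] (u) at (.8,.9) {};
\node (a) at (-2.2,0) {$w_1$}; \node (b) at (-.8,0) {$w_2$};
\node (c) at (.8,0) {$w_3$};   \node (e) at (2.2,0) {$w_4$};
\draw (-.8,3.8)--(g)--(a) (.8,3.8)--(t)--(s)--(e) (g)--(v)--(t)
      (v)--(r)--(b) (r)--(u)--(s) (u)--(c);
\draw[<->] (3.2,1.9)--node[above]{flip}(4.8,1.9);
\end{scope}
\begin{scope}[xshift=8cm]
\node[d,label=left:{$g$}] (g) at (-.8,3.3) {};
\node[d,label=right:{$t$}] (t) at (.8,3.3) {};
\node[d,label=right:{$v$}] (v) at (0,2.5) {};
\node[d,label=right:{$r$}] (r) at (0,1.7) {};
\node[d,label=left:{$s'$}] (s) at (-1.6,1.7) {};
\node[d,label=left:{$u$}] (u) at (-.8,.9) {};
\node (a) at (-2.2,0) {$w_1$}; \node (b) at (-.8,0) {$w_2$};
\node (c) at (.8,0) {$w_3$};   \node (e) at (2.2,0) {$w_4$};
\draw (-.8,3.8)--(g)--(s)--(a) (.8,3.8)--(t)--(e) (g)--(v)--(t)
      (v)--(r)--(c) (r)--(u)--(s) (u)--(b);
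\end{scope}
\end{tikzpicture}
\caption{The two moves. Arcs are directed downwards. A swap requires that $u$ and $v$ are not comparable. The vertices $w_i$ need not be leaves.}
\label{f:moves}
\end{figure}

Both moves originate in~\cite{FS}. The swap is the nearest neighbour interchange shown to preserve rooted triples in \cite[Lemma~3.1]{FS}, and the two sides of the flip appear in \cite[Section~6]{FS} as an example of networks with the same rooted triples. Our main result is that these two moves account for every such coincidence.

\begin{thm}\label{t:main}
For binary normal networks $N_1$ and $N_2$ on $X$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $R(N_1)=R(N_2)$.
\item $N_1$ and $N_2$ have the same softwired clusters.
\item Some sequence of swaps and flips transforms $N_1$ into a network isomorphic to $N_2$.
\end{enumerate}
\end{thm}

Every network in such a sequence is normal. Say that a binary normal network $N$ on $X$ is \emph{determined by its rooted triples} if every binary normal network $N'$ on $X$ with $R(N')=R(N)$ is isomorphic to $N$.

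\begin{cor}\label{c:determined}
A binary normal network is determined by its rooted triples if and only if each of its near-sibling pairs of reticulations is comparable and is not near-stack.
\end{cor}

In particular, a binary normal network with no near-sibling reticulations is determined by its rooted triples. This proves the conjecture of Francis and Semple in a stronger form, since only one of the two networks is restricted. The proof also gives an efficient answer to the recognition problem raised in \cite[Section~6]{FS}, for the whole class of binary normal networks.

\begin{thm}\label{t:algorithm}
Given a set $R$ of rooted triples on $X$, one can decide in time polynomial in $|X|$ whether $R=R(N)$ for some binary normal network $N$ on $X$ and, if so, construct such a network.
\end{thm}

After the preliminaries in Section~\ref{s:prelim}, we introduce in Section~\ref{s:skeletons} the skeleton of a normal network, which records the network up to swaps, and we show that both moves preserve softwired clusters. As in \cite{FS,linz}, the converse is proved by using triples to detect a leaf that can be deleted. The new difficulty is that a leaf whose parent is a reticulation may lose this property under a flip, so it can only be detected up to flips. This is done in Section~\ref{s:detect}. The three results above are proved in Section~\ref{s:proof}, and Section~\ref{s:discussion} contains examples and open questions.

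\section{Preliminaries}\label{s:prelim}

The set $X$ is always finite and non-empty, and all paths are directed.

\medskip
\noindent{\bf Rooted digraphs and networks.} A \emph{rooted digraph} is a finite acyclic digraph without parallel arcs that has exactly one vertex of in-degree $0$, its \emph{root}. A \emph{root path} is a path starting at the root. Every vertex counts as an ancestor and a descendant of itself.

A \emph{binary phylogenetic network on $X$} is a rooted digraph whose root has out-degree $2$ and whose other vertices are \emph{leaves} (in-degree $1$, out-degree $0$), \emph{tree vertices} (in-degree $1$, out-degree $2$), and \emph{reticulations} (in-degree $2$, out-degree $1$), the set of leaves being $X$. If $|X|=1$, a single vertex is also allowed. From now on we omit the word ``binary''. Isomorphisms are required to fix each element of $X$.

An arc $(u,v)$ is a \emph{shortcut} if there is another path from $u$ to $v$. A phylogenetic network is \emph{normal} if it has no shortcuts and each non-leaf vertex has a child that is not a reticulation. If $|X|\le 2$, the only normal network on $X$ is a tree.

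For distinct $x,y,z\in X$, the \emph{rooted triple} $xy|z=yx|z$ is the rooted binary tree with leaves $x$, $y$, and $z$ in which $x$ and $y$ share a parent. A network \emph{displays} a tree if it has a subdigraph that is a subdivision of that tree. If $R$ is a set of rooted triples and $\ell\in X$, then $R-\ell$ is the set of triples in $R$ not involving $\ell$.

\medskip
\noindent{\bf Sectors.} It will be convenient to work with sets of vertices instead of embeddings. A \emph{sector} of a rooted digraph $G$ is a set $Y$ of vertices such that
\begin{enumerate}[(a)]
\item exactly one vertex of $Y$, its \emph{apex}, has no parent in $Y$, and
\item every non-root vertex outside $Y$ has a parent outside $Y$.
\end{enumerate}
Thus each vertex of $Y$ is reached from the apex by a path in $Y$, and each vertex outside $Y$ is reached by a root path avoiding $Y$. For example, the descendants of a vertex form a sector.

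Choosing one parent for each non-root vertex gives a spanning tree of $G$, and the descendants of a vertex in this tree form a sector of $G$. Every sector $Y$ arises in this way: for each non-root vertex other than the apex, choose a parent on the same side of $Y$.

\begin{lem}\label{l:separate}
Let $P$ be a root path of a rooted digraph, and let $F$ be the vertex set of a union of paths with a common first vertex. If $F$ is disjoint from $P$, then some sector contains $F$ and is disjoint from $P$.
\end{lem}

\begin{proof}
Let $m$ be the common first vertex. Choose for each non-root vertex of $P$ its predecessor on $P$, for each vertex of $F-\{m\}$ a parent in $F$, and for each other non-root vertex any parent. Take the descendants of $m$ in the resulting spanning tree.
\end{proof}

If the vertex set of $G$ contains $X$, let $\Sigma(G)$ be the collection of non-empty sets $Y\cap X$, where $Y$ is a sector, and put
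$$R(G)=\{xy|z: \text{some sector of $G$ contains $x$ and $y$ but not $z$}\}.$$
For a phylogenetic network $N$, Lemma~\ref{l:separate} and the description by spanning trees show that $R(N)$ is the set of displayed rooted triples, as before. Likewise, $\Sigma(N)$ is the set of \emph{softwired clusters} of $N$. Evidently $\Sigma(G)$ determines $R(G)$.

\section{Skeletons of Normal Networks}\label{s:skeletons}

We begin with the digraphs that will represent normal networks up to swaps. To keep the two settings apart, their vertices are called \emph{nodes}. A node with two parents is a \emph{hybrid}, and a node with one parent is a \emph{tree child} of that parent.

\begin{defn}
A \emph{skeleton on $X$} is a rooted digraph whose node set contains $X$, in which every node has at most two parents, and which satisfies the following:
\begin{enumerate}[{\rm (S1)}]
\item Nodes in $X$ have no tree children, and every other node has exactly two.
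\item No tree child of a node $p$ is an ancestor of a hybrid child of $p$.
\end{enumerate}
\end{defn}

Note that an element of $X$ may be a hybrid and may have hybrid children. For a node $p$, let $\Gamma_p$ be the set of descendants of the tree children of $p$. We say that $p$ \emph{dominates} $c$ if every root path to $c$ contains $p$. Let $D_p$ be the set of nodes dominated by $p$, and let $V_p=D_p\cap X$ be the \emph{visibility set} of $p$. We use the standard facts that domination is a partial order and that, of two nodes dominating a common node, one dominates the other.

\begin{lem}\label{l:basic}
Let $p$ be a node of a skeleton on $X$.
\begin{enumerate}[{\rm (i)}]
\item Each hybrid child of $p$ is reached by a root path avoiding $p$. Hence $D_p\subseteq\{p\}\cup\Gamma_p$, and the root has no hybrid children.
\item $D_p$ is a sector with apex $p$, and every sector containing $p$ contains $D_p$.
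\item Let $Y$ be a sector with $p\notin Y$. Then $V_p\not\subseteq Y$. If $Y$ meets $D_p$, then its apex lies in $D_p$ and $Y\subseteq\Gamma_p$.
\item If $p\in X$, then $V_p=\{p\}$, and otherwise $|V_p|\ge2$. Distinct nodes have distinct visibility sets.
\item If $p$ and $q$ are the parents of a hybrid $h$, then $\{p\}\cup\Gamma_p$ is disjoint from $D_q\cup\{h\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), suppose that $p$ dominates one of its hybrid children, and choose such a child $h$ as early as possible in a topological order. Then $p$ dominates the other parent $q$ of $h$, so some child $h'$ of $p$ is an ancestor of $q$. By (S2), $h'$ is a hybrid. By the choice of $h$, some root path to $h'$ avoids $p$, and it extends to a root path to $h$ avoiding $p$, a contradiction. It follows that $p$ dominates no descendant of any of its hybrid children, which gives the rest of (i).

For (ii), all parents of a node in $D_p-\{p\}$ lie in $D_p$, no parent of $p$ does, and a non-root node outside $D_p$ has a parent outside $D_p$. So $D_p$ is a sector. If a sector $Y$ contains $p$, then each node outside $Y$ is reached by a root path avoiding $p$, and so $D_p\subseteq Y$.

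For (iii), a tree child of a node outside $Y$ can lie in $Y$ only if it is the apex. By (S1), we can therefore descend from $p$ through tree children outside $Y$ until we reach an element of $X$. This element lies in $V_p-Y$. Now let $c\in Y\cap D_p$. Every root path to the apex $m$ extends within $Y$ to $c$, and so contains $p$. Thus $m\in D_p-\{p\}\subseteq\Gamma_p$, and $Y\subseteq\Gamma_p$.

For (iv), descending through tree children shows that visibility sets are non-empty, and (i) shows that $V_p=\{p\}$ if $p\in X$. Let $p\notin X$ have tree children $p_1$ and $p_2$. Neither dominates the other, so $D_{p_1}$ and $D_{p_2}$ are disjoint subsets of $D_p$, and $|V_p|\ge2$. Next, suppose that $V_p=V_c$ with $c\ne p$. Then $p,c\notin X$, and we may assume that $p$ dominates $c$. For each $i$, one of $c$ and $p_i$ dominates the other. If $c\neq p_i$ and $c$ dominates $p_i$, then $c$ dominates $p$, which is impossible. So $c\in D_{p_1}\cap D_{p_2}$, a contradiction.

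For (v), (S2) gives $h,q\notin\{p\}\cup\Gamma_p$ and $p\notin\{q\}\cup\Gamma_q$. By (i), some root path to $p$ avoids $q$. This path extends within $\Gamma_p$ to any node of $\Gamma_p$, still avoiding $q$.
\end{proof}

An \emph{ordering} of a skeleton $S$ assigns to each node a list of its hybrid children in which $h$ precedes $h'$ whenever $h$ is a proper ancestor of $h'$. The \emph{expansion} of an ordered skeleton is obtained as follows. Replace each node $p$ with a path, the \emph{stem} of $p$. It consists of a new initial vertex if $p$ is a hybrid, then one new vertex $d_{p,h}$ for each hybrid child $h$ of $p$ in the listed order, and finally $p$ itself. Each arc $(p,c)$ of $S$ becomes an arc into the first vertex of the stem of $c$. Its tail is $p$ if $c$ is a tree child, and $d_{p,c}$ if $c$ is a hybrid.

\begin{lem}\label{l:expansion}
The expansion of an ordered skeleton on $X$ is a normal network on $X$. Up to isomorphism, each normal network $N$ on $X$ is the expansion of exactly one ordered skeleton. Writing $S(N)$ for this skeleton without its ordering, the following hold:
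\begin{enumerate}[{\rm (i)}]
\item The networks obtainable from $N$ by sequences of swaps are the expansions of the orderings of $S(N)$.
\item $\Sigma(N)=\Sigma(S(N))$, and so $R(N)=R(S(N))$.
\end{enumerate}
\end{lem}

\begin{proof}
Arcs enter a stem only at its first vertex. Hence the expansion is acyclic, and the first vertices of the stems have the same ancestor relation as the corresponding nodes. By (S1) and Lemma~\ref{l:basic}(i), the expansion is a phylogenetic network on $X$ in which each non-leaf vertex has a child that is not a reticulation. The arc from $d_{p,h}$ to the stem of $h$ is a shortcut precisely if $h$ is a descendant of a tree child of $p$, or of a hybrid child of $p$ listed after $h$. So the expansion is normal.

Conversely, let $N$ be normal. Each vertex that is a reticulation or a parent of a reticulation has exactly one child that is not a reticulation. Mark the arc to this child. The marked arcs partition the vertices into paths, possibly trivial, each ending at a leaf or at a vertex with two non-reticulation children. Contract each path to its last vertex. Unmarked arcs enter the paths only at their first vertices, so the result is acyclic. It has no parallel arcs, since two parents of a reticulation on one path would give a shortcut. It satisfies (S1). List the hybrid children of each node in the order in which they leave its path. By the description of shortcuts above, (S2) holds and these lists form an ordering, whose expansion is $N$. In any expansion the marked paths are the stems, which gives uniqueness.

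Near-sibling reticulations correspond to hybrids that are consecutive in some list, and a swap transposes two such hybrids that are not comparable. Any two linear extensions of a finite partial order are connected by transpositions of consecutive incomparable elements, and so (i) holds.

For (ii), a set of nodes is a sector of $S(N)$ if and only if the union of their stems is a sector of $N$. So it suffices to turn an arbitrary sector $Y$ of $N$ into a sector that is a union of stems, without changing $Y\cap X$. Let $m$ be the apex of $Y$. Every vertex of a stem except the first has only one parent. Hence each stem not containing $m$ lies inside $Y$ or outside $Y$, and $Y$ meets the stem containing $m$ in the part from $m$ onwards. Let $Y^+$ be obtained by adding the earlier vertices of this stem, none of which is a leaf. Then $Y^+$ satisfies (a). If a vertex outside $Y^+$ has an added vertex $d$ as a parent, then it is a reticulation. Its other parent is in a different stem and is not a descendant of $d$, as $N$ has no shortcuts. That parent is therefore outside $Y^+$. Thus $Y^+$ satisfies (b), as required.
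\end{proof}

Flips take a simple form in a skeleton. Suppose that the hybrid $v$ has parents $p$ and $q$, and that the hybrid $u$ has parents $v$ and $q$. The \emph{flip} at $\{u,v\}$ changes the arcs into these two nodes so that $u$ has parents $p$ and $q$, and $v$ has parents $p$ and $u$. It is undone by another flip at $\{u,v\}$.

\begin{lem}\label{l:flip}
Let $S'$ be obtained from a skeleton $S$ by a flip.
\begin{enumerate}[{\rm (i)}]
\item $S'$ is a skeleton with the same sectors as $S$, and each node has the same visibility set in $S$ and $S'$.
\item Some expansion of $S$ is transformed into an expansion of $S'$ by a flip of networks.
\end{enumerate}
Moreover, every flip of a normal network arises as in {\rm (ii)}.
\end{lem}

\begin{proof}
Let $p,q,u,v$ be as above. There is a topological order of $S$ that begins with the proper ancestors of $v$, followed by $v$ and then $u$. Transposing $v$ and $u$ gives a topological order of $S'$, so $S'$ is acyclic. In both digraphs, arcs enter $\{u,v\}$ only from $p$ and $q$, and each of $p$ and $q$ is an ancestor of both $u$ and $v$. This gives the following.

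\begin{sublemma}\label{s:desc}
A node other than $u$ and $v$ has the same descendants in $S$ and $S'$, and these include both or neither of $u$ and $v$. Each descendant of $u$ or $v$ in $S'$ is a descendant of $v$ in $S$.
\end{sublemma}

Tree children are unchanged, so $S'$ satisfies (S1). By (\ref{s:desc}), we need only check (S2) for the new arcs $(p,u)$ and $(u,v)$. A tree child of $p$ that is an ancestor of $u$ in $S'$ would be an ancestor of $v$ in $S$, contrary to (S2). A tree child of $u$ that is an ancestor of $v$ in $S'$ would be an ancestor of $u$. Thus $S'$ is a skeleton.

Let $Y$ be a sector of $S$. If its apex is neither $u$ nor $v$, then each of $u$ and $v$ has a parent on its own side of $Y$. In $S$, and equally in $S'$, this says that membership of $Y$ changes at most once along the sequence $p,v,u,q$. So $Y$ is a sector of $S'$. If the apex is $u$ or $v$, then $p,q\notin Y$. In this case $Y$ is a sector of $S'$ with apex $u$ if $u\in Y$, and with apex $v$ otherwise. As flips are reversible, $S$ and $S'$ have the same sectors. Lemma~\ref{l:basic}(ii) now completes the proof of (i).

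A pair of reticulations of an expansion is both near-sibling and near-stack precisely if the corresponding hybrids $v,u$ are consecutive in the list of some node $q$, and $u$ is first in the list of $v$. Such a pair admits a flip of the skeleton. Conversely, given a flip of $S$ at $\{u,v\}$, the topological order at the start of the proof induces an ordering of this kind. For any ordering of this kind, the flip of the network has the following effect on the lists. At $p$, the entry $v$ becomes $u,v$. At $q$, the entries $v,u$ become $u$. The entry $u$ is removed from the list of $v$, and $v$ is placed first in the list of $u$. By (\ref{s:desc}), the new lists form an ordering of $S'$, and the flipped network is its expansion. This proves (ii) and the last assertion.
\end{proof}

We finish this section with the reductions used for induction. A \emph{terminal hybrid} of a skeleton $S$ is a hybrid with no children. It corresponds to a leaf of the expansion whose parent is a reticulation. A \emph{cherry} of $S$ is a pair of childless tree children of the same node. It corresponds to a cherry of the expansion, that is, to two leaves with a common parent. A node $\ell$ is \emph{removable} if it is a terminal hybrid or belongs to a cherry. By (S1), removable nodes lie in $X$.

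If $\ell$ is a terminal hybrid, let $S-\ell$ be obtained by deleting $\ell$. If $\{\ell,\ell'\}$ is a cherry, let $S-\ell$ be obtained by deleting $\ell$ and $\ell'$ and renaming their parent $\ell'$.

\begin{lem}\label{l:remove}
Every skeleton $S$ on $X$ with $|X|\ge2$ has a removable node. If $\ell$ is removable, then the following hold:
\begin{enumerate}[{\rm (i)}]
\item $S-\ell$ is a skeleton on $X-\{\ell\}$ and $R(S-\ell)=R(S)-\ell$. If $\ell$ is a terminal hybrid, then its parents have the same visibility sets in $S$ and $S-\ell$.
\item A sequence of flips from $S-\ell$ to a skeleton $T$ lifts to a sequence of flips from $S$ to a skeleton $S'$ with $S'-\ell=T$. In $S'$, the node $\ell$ is still a terminal hybrid with the same parents, or still belongs to the same cherry.
\end{enumerate}
\end{lem}

\begin{proof}
Take the last node in a topological order that has a child. Its children are childless, so either one of them is a terminal hybrid or they form a cherry.

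Both reductions preserve (S1) and (S2). If $\ell$ is a terminal hybrid, then the sectors of $S-\ell$ are the non-empty sets $Y-\{\ell\}$, where $Y$ is a sector of $S$. Root paths to other nodes are unaffected, and neither parent of $\ell$ dominates $\ell$. If $\{\ell,\ell'\}$ is a cherry, then each sector other than $\{\ell\}$ and $\{\ell'\}$ contains all or none of $\ell$, $\ell'$, and their parent, and these sectors correspond to the sectors of $S-\ell$. This gives (i). Part (ii) holds because a flip at $\{u,v\}$ depends on, and changes, only the parents of $u$ and $v$.
\end{proof}

\section{Detecting Cherries and Terminal Hybrids From Rooted Triples}\label{s:detect}

Cherries can be read off from the rooted triples. By Lemma~\ref{l:expansion}, the following is a restatement of \cite[Lemma~2]{linz}.

\begin{lem}\label{l:cherry}
Let $S$ be a skeleton on $X$, where $|X|\ge3$, and let $a,b\in X$ be distinct. Then $\{a,b\}$ is a cherry of $S$ if and only if $R(S)$ contains no triple of the form $ax|b$ or $bx|a$.
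\end{lem}

For terminal hybrids we use the next definition. When a set $R$ of rooted triples is understood, we say that a triple \emph{holds} if it is in $R$, and \emph{fails} otherwise. The variables $x$ and $y$ always range over those elements of $X$ for which each triple mentioned has three distinct leaves.

\begin{defn}\label{d:bracket}
Let $R$ be a set of rooted triples on $X$, and let $b\in X$. A \emph{bracket for $b$} in $R$ is an unordered pair of disjoint non-empty subsets of $X-\{b\}$, called its \emph{sides}, with the following properties. For both ways of naming the sides $U$ and $W$, and for all $s\in U$ and $t\in W$:
\begin{enumerate}[{\rm (B1)}]
\item $bs|x$ holds if and only if $x\notin U$.
\item $st|b$ fails.
\item If $xy|s$ holds, then $xy|b$ holds.
\item $bx|t$ holds if and only if $sx|t$ holds.
\item If $x,y\notin U$, and $sx|y$ holds while $bx|y$ fails, then $bx|s$ fails, and $sx|s'$ holds for some $s'\in U-\{s\}$.
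\end{enumerate}
\end{defn}

Brackets are modelled on the candidate sets of \cite{FS,linz}. In particular, (B1), (B2), and (B4) are two-sided versions of properties (W1)--(W3) in \cite[Definition~4.2]{FS}. Here neither side has to be a single leaf, which is essential for the induction below.

Suppose that $R=R(S)$ for a skeleton $S$. By (B2), a sector containing $s$ but not $b$ does not contain $t$. So (B2) and (B3) together imply that
\begin{equation}\label{e:opposite}
sx|b \text{ holds}\iff sx|t\text{ holds}.
\end{equation}

\begin{lem}\label{l:hasbracket}
If $b$ is a terminal hybrid of a skeleton $S$, with parents $p$ and $q$, then $\{V_p,V_q\}$ is a bracket for $b$ in $R(S)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:basic}, $V_p$ and $V_q$ are disjoint non-empty subsets of $X-\{b\}$. By symmetry, we may take $U=V_p$ and $W=V_q$. Let $s\in U$ and $t\in W$, and let $Y\ne\{b\}$ be a sector. Since $b$ is childless, $Y\cup\{b\}$ is a sector if $Y$ contains a parent of $b$, and $Y-\{b\}$ is a sector if $Y$ omits a parent of $b$. Also, if $b\in Y$, then $Y$ contains a parent of $b$. Lemma~\ref{l:basic}(iii) and (v) give the following.

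\begin{sublemma}\label{s:forced}
A sector that contains $s$ and at least one of $b$ and $t$ contains $p$.
\end{sublemma}

The sector $D_p\cup\{b\}$ shows that $bs|x$ holds if $x\notin U$. A sector containing $b$ and $s$ contains $p$ by (\ref{s:forced}), and so it contains $U$. This proves (B1). By (\ref{s:forced}) and symmetry, a sector containing $s$ and $t$ contains both $p$ and $q$, and so it contains $b$. This proves (B2). If $Y$ contains $x$ and $y$ but not $s$, then $p\notin Y$, and the sector $Y-\{b\}$ proves (B3).

For (B4), suppose first that $Y$ contains $b$ and $x$ but not $t$. Then $q\notin Y$, so $p\in Y$ and $s\in Y$. Thus $sx|t$ holds. Conversely, suppose that $Y$ contains $s$ and $x$ but not $t$. If $p\in Y$, then $Y\cup\{b\}$ shows that $bx|t$ holds. Otherwise $x\in\Gamma_p$, by Lemma~\ref{l:basic}(iii). By Lemma~\ref{l:basic}(v), $t\notin\{p\}\cup\Gamma_p$. So some root path to $t$ avoids $p$, and this path also avoids $\Gamma_p$ and $b$. Lemma~\ref{l:separate}, with $F=\{p,b\}\cup\Gamma_p$, shows that $bx|t$ holds.

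For (B5), let $x,y\notin U$, let $Y$ be a sector containing $s$ and $x$ but not $y$, and suppose that $bx|y$ fails. No sector contains $p$ and $x$ but not $y$, since we could add $b$ to it. In particular, $p\notin Y$. By Lemma~\ref{l:basic}(iii), there is an element $s'\in U-Y$, and so $sx|s'$ holds. By the same lemma, the apex $m$ of $Y$ lies in $D_p$, and $Y\subseteq\Gamma_p$. Let $Q$ be a path in $Y$ from $m$ to $x$.

\begin{sublemma}\label{s:blocked}
Every root path to $y$ contains $p$ or meets $Q$.
\end{sublemma}

A root path avoiding $p$ avoids $D_p$, and $D_p$ contains a path from $p$ to $m$. So a counterexample to (\ref{s:blocked}) would be disjoint from a path from $p$ to $x$. Lemma~\ref{l:separate} would then give a sector containing $p$ and $x$ but not $y$. Hence (\ref{s:blocked}) holds.

Take a root path to $y$ avoiding $Y$. By (\ref{s:blocked}), it contains $p$. Let $P$ be its subpath from $p$ to $y$, so that $P$ and $Q$ are disjoint. Suppose that the second node of $P$ is a hybrid. By Lemma~\ref{l:basic}(i), this node is reached by a root path avoiding $p$, and that path avoids $\Gamma_p$ by (S2). Continuing along $P$ contradicts (\ref{s:blocked}). So all nodes of $P$ lie in $\{p\}\cup\Gamma_p$.

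It remains to show that $bx|s$ fails. Suppose that a sector $Y'$ with apex $m'$ contains $b$ and $x$ but not $s$. Then $p\notin Y'$. By (S2), no ancestor of $b$ lies in $\Gamma_p$. In particular, $m'\notin D_p$. Let $L$ and $L_b$ be paths in $Y'$ from $m'$ to $x$ and to $b$, respectively, and let $w$ be the first node of $L$ that lies on $P$ or $Q$.

If $w$ lies on $P$, follow a root path to $m'$ avoiding $p$, then $L$ as far as $w$, and then $P$ to $y$. This path avoids $p$ and $Q$, contradicting (\ref{s:blocked}). So $w$ lies on $Q$. Let $F$ consist of the nodes of $L_b$, of $L$ up to $w$, and of $Q$ from $w$ onwards. Then $P$ avoids $F$, since $L_b$ has no node in $\{p\}\cup\Gamma_p$. A root path to $p$ that avoids $Y'$ also avoids $\Gamma_p$, and so it avoids $F$. Joining this path to $P$ and applying Lemma~\ref{l:separate} shows that $bx|y$ holds. This contradiction proves (B5).
\end{proof}

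Our aim is to prove the converse of Lemma~\ref{l:hasbracket}, up to flips. We first show that brackets are unique, which requires a fact about four leaves of an arbitrary network.

\begin{lem}\label{l:square}
Let $s$, $t$, $s'$, and $t'$ be distinct leaves of a phylogenetic network $N$. If none of $st|s'$, $st|t'$, $s't'|s$, and $s't'|t$ is in $R(N)$, then at most one of $ts'|s$ and $tt'|s$ is in $R(N)$.
\end{lem}

\begin{proof}
The descendants of a vertex form a sector. So a common ancestor of $s$ and $t$, or of $s'$ and $t'$, is an ancestor of all four leaves. Let $m$ be an ancestor of all four leaves, no child of which has this property. Then $m$ has two children $m_1$ and $m_2$, and each is an ancestor of exactly one of $s,t$ and exactly one of $s',t'$. Interchanging $s'$ and $t'$ if necessary, we may assume that $m_1$ is an ancestor of $s$ and $s'$, and that $m_2$ is an ancestor of $t$ and $t'$.

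Suppose that a sector $Y$ contains $t$ and $s'$ but not $s$. Let $P$ be a root path to $s$ avoiding $Y$, and let $Q$ be a path in $Y$ from the apex to $s'$. These paths are disjoint. Each starts at an ancestor of $t$, and hence at a vertex that is not a descendant of $m_1$. Only these properties of $P$ and $Q$ are used from now on, and they are symmetric under interchanging $(s,t,P)$ with $(s',t',Q)$. Follow a path from $m_1$ to $s$ until it first meets $P$ or $Q$. By the symmetry, we may assume that this yields a path $L$ from $m_1$ to $s$ that is disjoint from $Q$.

Let $c$ be the last vertex of $Q$ that is not a descendant of $m_1$. No vertex of $Q$ is a descendant of $m_2$, and $Q$ does not contain $m_1$. So $c\ne m$, and $c$ is not a descendant of $m$. Therefore a root path to $c$, followed by the rest of $Q$, avoids $m$, $L$, and all descendants of $m_2$. By Lemma~\ref{l:separate}, $st|s'\in R(N)$, a contradiction. Hence $ts'|s\notin R(N)$.
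\end{proof}

For the rest of this section, $S$ is a skeleton on $X$, and brackets are taken in $R(S)$ unless stated otherwise.

\begin{lem}\label{l:unique}
Each $b\in X$ has at most one bracket.
\end{lem}

\begin{proof}
Let $\{U,W\}$ and $\{U',W'\}$ be distinct brackets for $b$. By (B1), a side containing an element $s$ is equal to
\begin{equation}\label{e:side}
\{s\}\cup\{x\in X-\{b,s\}: bs|x\text{ fails}\}.
\end{equation}
So any two of the four sides are equal or disjoint. Choose $s\in U$, $t\in W$, $s'\in U'$, and $t'\in W'$.

Suppose that the brackets share a side, say $U=U'$. Then $W$ and $W'$ are disjoint, so $bt'|t$ holds by (B1). By (B4), $st'|t$ holds, and so $st'|b$ holds by (B3). This contradicts (B2) for $\{U',W'\}$.

Thus the four sides are pairwise disjoint. By (B2) and (B3), each of $st|s'$, $st|t'$, $s't'|s$, and $s't'|t$ fails. By (B1), both $bs'|s$ and $bt'|s$ hold, and so both $ts'|s$ and $tt'|s$ hold by (B4). This contradicts Lemma~\ref{l:square}, applied to an expansion of $S$.
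\end{proof}

The next two lemmas describe what happens to a bracket for $b$ when another element $\ell$ is deleted. The first deals with the case in which a whole side disappears.

\begin{lem}\label{l:adjacent}
Let $b$ and $\ell$ be distinct elements of $X$, each of which has a bracket.
\begin{enumerate}[{\rm (i)}]
\item $\{b\}$ is a side of the bracket for $\ell$ if and only if $\{\ell\}$ is a side of the bracket for $b$.
\item If the brackets for $b$ and $\ell$ are $\{\{\ell\},W\}$ and $\{\{b\},Z\}$, respectively, then $\{Z,W\}$ is a bracket for $b$ in $R(S)-\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), it suffices by symmetry to prove one direction. Let the brackets for $\ell$ and $b$ be $\{\{b\},Z\}$ and $\{U,W\}$, and suppose that neither $U$ nor $W$ is $\{\ell\}$. By (B1) for $\ell$, the triple $b\ell|x$ holds for all $x$. So $\ell\notin U\cup W$, by (B1) for $b$. Let $z\in Z$. By (B2) for $\ell$, the triple $bz|\ell$ fails, and so $z\notin U\cup W$, again by (B1) for $b$.

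Let $s\in U$ and $t\in W$. The triple $b\ell|t$ holds, and
$$b\ell|t\ \Longrightarrow\ s\ell|t\ \Longrightarrow\ s\ell|b\ \Longrightarrow\ sz|b\ \Longrightarrow\ sz|\ell.$$
These implications use, in turn, (B4) for $b$, (B3) for $b$, (B4) for $\ell$, and (B3) for $\ell$. Interchanging $s$ and $t$ shows that $tz|b$ also holds. Hence $tz|s$ holds by \eqref{e:opposite}, and $bz|s$ holds by (B4) for $b$. But $sz|\ell$ holds while $bz|\ell$ fails, so this contradicts (B5) for $b$.

For (ii), apply (B3) and (B5) to the sides $\{\ell\}$ and $\{b\}$. For a one-element side, the conclusion of (B5) is impossible. So, for all distinct $x,y\in X-\{b,\ell\}$,
\begin{equation}\label{e:twins}
xy|b\iff xy|\ell\qquad\text{and}\qquad bx|y\iff \ell x|y.
\end{equation}
Let $z\in Z$ and $t\in W$. Since $bz|\ell$ fails and $bt|\ell$ holds, $z\ne t$. Thus $Z$ and $W$ are disjoint non-empty subsets of $X-\{b,\ell\}$.

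Each of (B1), (B3), and (B5) concerns only one side. For $W$ they are inherited from the bracket for $b$. For $Z$ they follow from the bracket for $\ell$ and \eqref{e:twins}. By (B4) for $\ell$, the triple $zt|b$ holds if and only if $\ell t|b$ does, and the latter fails by (B2) for $b$. This gives (B2) for $\{Z,W\}$, and so \eqref{e:opposite} applies to this pair. For $x\notin\{b,\ell,z,t\}$, we now have
$$bx|t\iff \ell x|t\iff \ell x|b\iff zx|b\iff zx|t,$$
by \eqref{e:twins}, by \eqref{e:opposite} for $\{\{\ell\},W\}$, by (B4) for $\ell$, and by \eqref{e:opposite} for $\{Z,W\}$. The hypotheses are symmetric under interchanging $(b,W)$ with $(\ell,Z)$, so we also have $\ell x|z\iff tx|z$. By \eqref{e:twins}, this gives $bx|z\iff tx|z$. Thus (B4) holds for both namings of the sides.
\end{proof}

\begin{lem}\label{l:inherit}
Let $\{U,W\}$ be a bracket for $b$, and let $\ell\ne b$ be a removable node of $S$. If neither $U$ nor $W$ is $\{\ell\}$, then $\{U-\{\ell\},W-\{\ell\}\}$ is a bracket for $b$ in $R(S)-\ell$.
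\end{lem}

\begin{proof}
All the properties are inherited, except that the element $s'$ in (B5) might be $\ell$. So suppose that $s$ and $\ell$ are distinct elements of $U$, that $x\notin U\cup\{b\}$, and that a sector $Y$ contains $s$ and $x$ but not $\ell$. It suffices to find an element of $U-\{\ell\}$ outside $Y$.

Suppose first that $\{\ell,\ell'\}$ is a cherry. As $|Y|\ge2$ and $\ell\notin Y$, we have $\ell'\notin Y$. For $t\in W$, the triple $bt|\ell$ holds by (B1), so $\ell'\neq b$ by Lemma~\ref{l:cherry}. By the same lemma, $b\ell|\ell'$ fails. So $\ell'\in U$ by (B1), as required.

Now suppose that $\ell$ is a terminal hybrid, and let $\{U',W'\}$ be the bracket for $\ell$ given by Lemma~\ref{l:hasbracket}. Some parent of $\ell$ lies outside $Y$, so some element of $U'\cup W'$ lies outside $Y$, by Lemma~\ref{l:basic}(iii). It is therefore enough to show that $U'\cup W'\subseteq U$.

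By (B1) for $b$, the triple $bs|\ell$ fails. By (B3) for $\ell$, it follows that $bs|d$ fails for every $d\in (U'\cup W')-\{b,s\}$. Hence $U'\cup W'\subseteq U\cup\{b\}$. Suppose that $b\in U'$. Applying (B1) for $b$ and for $\ell$ to the triples $b\ell|y$ gives $U\cup\{b\}=U'\cup\{\ell\}$. Then $W'\subseteq U'\cup\{\ell\}$, which is impossible. So $b\notin U'$ and, likewise, $b\notin W'$. This completes the proof.
\end{proof}

We can now prove the key lemma.

\begin{lem}\label{l:key}
Let $S$ be a skeleton on $X$, and let $\{U,W\}$ be a bracket for $b$ in $R(S)$. Then some sequence of flips transforms $S$ into a skeleton in which $b$ is a terminal hybrid whose parents have visibility sets $U$ and $W$.
\end{lem}

\begin{proof}
Flips preserve $R(S)$. So, by Lemmas~\ref{l:hasbracket} and~\ref{l:unique}, it suffices to make $b$ a terminal hybrid. We use induction on $|X|$. There are no brackets if $|X|\le2$, so let $|X|\ge3$. By Lemma~\ref{l:remove}, $S$ has a cherry or a terminal hybrid.

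Suppose that $\{\ell,\ell'\}$ is a cherry. For each $x\ne b$, some side omits $x$, and so some triple $bs|x$ holds by (B1). By Lemma~\ref{l:cherry}, $b$ is therefore not in a cherry. Since $b\ell|\ell'$ fails, (B1) also shows that $\{\ell\}$ is not a side. By Lemma~\ref{l:inherit}, $b$ has a bracket in $R(S-\ell)$. By induction, some sequence of flips makes $b$ a terminal hybrid of $S-\ell$. Lifting this sequence by Lemma~\ref{l:remove}(ii) makes $b$ a terminal hybrid of $S$.

Now suppose that $\ell$ is a terminal hybrid. We may assume that $\ell\ne b$. By Lemmas~\ref{l:basic}(iv), \ref{l:hasbracket}, and~\ref{l:adjacent}(i), $\{\ell\}$ is a side of the bracket for $b$ if and only if $b$ is a parent of $\ell$.

If $b$ is not a parent of $\ell$, then Lemma~\ref{l:inherit} and induction again give a sequence of flips making $b$ a terminal hybrid of $S-\ell$. The lifted sequence does not change the parents of $\ell$, and so it makes $b$ a terminal hybrid of $S$.

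Finally, suppose that $\ell$ has parents $b$ and $q$. The bracket for $\ell$ is $\{\{b\},V_q\}$, and we may assume that $U=\{\ell\}$. By Lemma~\ref{l:adjacent}(ii), $\{V_q,W\}$ is a bracket for $b$ in $R(S-\ell)$. By induction, some sequence of flips of $S-\ell$ makes $b$ a terminal hybrid whose parents have visibility sets $V_q$ and $W$. Flips preserve visibility sets, and a node is determined by its visibility set, so one of these parents is $q$. Call the other $p$. After lifting the sequence to $S$, the node $b$ has parents $p$ and $q$, its only child is $\ell$, and $\ell$ has parents $b$ and $q$. One further flip, at $\{\ell,b\}$, gives $\ell$ the parents $p$ and $q$, and gives $b$ the parents $p$ and $\ell$. Now $b$ is a terminal hybrid.
\end{proof}

\section{Reconstructing Normal Networks Up to Swaps and Flips}\label{s:proof}

For skeletons $S_1$ and $S_2$ on $X$, write $S_1\approx S_2$ if some sequence of flips transforms $S_1$ into a skeleton isomorphic to $S_2$. This is an equivalence relation. The following lemma supplies the inductive step for Theorem~\ref{t:main}.

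\begin{lem}\label{l:reattach}
Let $S_1$ and $S_2$ be skeletons on $X$. Suppose that $\{a,b\}$ is a cherry of both, or that $b$ is a terminal hybrid of both and its parents have the same pair of visibility sets in each. If $S_1-b\approx S_2-b$, then $S_1\approx S_2$.
\end{lem}

\begin{proof}
By Lemmas~\ref{l:flip}(i) and~\ref{l:remove}(ii), we may assume that there is an isomorphism from $S_1-b$ to $S_2-b$. In the cherry case it fixes $a$, and so it gives an isomorphism from $S_1$ to $S_2$. In the other case it preserves visibility sets. By Lemmas~\ref{l:basic}(iv) and~\ref{l:remove}(i), it maps the parents of $b$ in $S_1$ to the parents of $b$ in $S_2$, and so it extends to an isomorphism from $S_1$ to $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:expansion} and~\ref{l:flip}, swaps and flips preserve normality and softwired clusters. So (iii) implies (ii), and (ii) implies (i) because $\Sigma(N)$ determines $R(N)$. The same lemmas show that (iii) is equivalent to $S(N_1)\approx S(N_2)$. Hence it remains to prove that skeletons $S_1$ and $S_2$ on $X$ with $R(S_1)=R(S_2)$ satisfy $S_1\approx S_2$.

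We use induction on $|X|$. If $|X|\le2$, there is only one skeleton on $X$, so let $|X|\ge3$. By Lemma~\ref{l:remove}, $S_1$ has a removable node $b$. If $\{a,b\}$ is a cherry of $S_1$, then it is a cherry of $S_2$, by Lemma~\ref{l:cherry}. If $b$ is a terminal hybrid of $S_1$, then the visibility sets of its parents form a bracket for $b$ in $R(S_1)=R(S_2)$, by Lemma~\ref{l:hasbracket}. By Lemma~\ref{l:key}, after applying flips to $S_2$ we may assume that $b$ is a terminal hybrid of $S_2$ whose parents have these same visibility sets. In both cases
$$R(S_1-b)=R(S_1)-b=R(S_2)-b=R(S_2-b).$$
So $S_1-b\approx S_2-b$ by induction, and $S_1\approx S_2$ by Lemma~\ref{l:reattach}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:determined}]
The stated condition says exactly that the network $N$ admits neither a swap nor a flip. If it holds, then $N$ is determined by its rooted triples, by Theorem~\ref{t:main}.

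Conversely, let $N'$ be obtained from $N$ by one swap or flip. Then $N'$ is normal and $R(N')=R(N)$. The ordered skeletons of $N$ and $N'$ have the same nodes, with the same visibility sets. By Lemma~\ref{l:basic}(iv), an isomorphism between them would fix every node. But a swap changes the ordering, and a flip changes the arcs. So $N'\not\cong N$, by Lemma~\ref{l:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algorithm}]
Consider the following recursive procedure with input $X$ and $R$.
\begin{enumerate}[1.]
\item If $|X|\le2$, return the unique skeleton on $X$.
\item Otherwise, look for distinct $a,b\in X$ such that $R$ has no triple of the form $ax|b$ or $bx|a$. If they exist, apply the procedure to $X-\{b\}$ and $R-b$. In the skeleton returned, rename the node $a$, give it two new tree children $a$ and $b$, and return the result.
\item If there is no such pair, look for an element $b$ with a bracket $\{U,W\}$ in $R$. Apply the procedure to $X-\{b\}$ and $R-b$. In the skeleton returned, add $b$ as a child of the nodes with visibility sets $U$ and $W$, and return the result.
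\end{enumerate}
Reject if a step cannot be carried out or does not produce a skeleton. Otherwise, let $N$ be any expansion of the final skeleton, and accept if and only if $R(N)=R$. An accepted input is then the set of rooted triples of the normal network $N$.

Conversely, suppose that $R=R(S)$ for a skeleton $S$. We show by induction that the procedure returns a skeleton equivalent to $S$ under $\approx$, whatever choices it makes. Let $|X|\ge3$. By Lemmas~\ref{l:remove}, \ref{l:cherry}, and~\ref{l:hasbracket}, the search in Step~2 or Step~3 succeeds. In Step~2, $\{a,b\}$ is a cherry of $S$. In Step~3, Lemma~\ref{l:key} allows us to assume that $b$ is a terminal hybrid of $S$ whose parents have visibility sets $U$ and $W$. In both cases $R-b=R(S-b)$, so the recursive call returns a skeleton $T\approx S-b$. Lifting the flips gives a skeleton $S'\approx S$ with $S'-b\cong T$. As in the proof of Lemma~\ref{l:reattach}, the procedure then returns a copy of $S'$. Hence $R$ is accepted.

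There are at most $|X|$ calls. By \eqref{e:side}, a bracket is determined by $b$ and one element of each side. So Step~3 has at most $|X|^3$ candidates to consider, and each can be tested against (B1)--(B5) in polynomial time. All digraphs constructed have $O(|X|)$ vertices, and their visibility sets and the conditions (S1) and (S2) can be computed by reachability tests. Lastly, whether a network displays a given rooted triple can be decided in time polynomial in the size of the network~\cite{byrka}. So the whole algorithm runs in polynomial time.
\end{proof}

\section{Discussion}\label{s:discussion}

Theorem~\ref{t:main} says that a feature of a normal network can be inferred from its rooted triples precisely when it is unchanged by swaps and flips. The number of reticulations is one such feature, and the set of softwired clusters is another. The theorem also explains the role of the $4$-leaf caterpillars in Theorem~\ref{t:LS}: they are needed only to choose among networks that differ by these two moves.

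Corollary~\ref{c:determined} answers the two questions on near reticulations in \cite[Section~6]{FS}. A near-stack pair causes ambiguity only if it is also near-sibling, and a comparable near-sibling pair causes ambiguity only if it is also near-stack. The class of networks determined by their rooted triples is therefore strictly larger than the class in the conjecture. For example, take the skeleton on $\{a,b,c,d,e\}$ in which the root has tree children $a$ and $e$, a hybrid $v$ has parents $a$ and $e$ and tree children $b$ and $c$, and $d$ is a hybrid with parents $c$ and $e$. It has only one ordering. The two reticulations of its expansion are near-sibling and comparable but not near-stack, so this network is determined by its rooted triples.

At the other extreme, flips alone can produce exponentially many skeletons with the same rooted triples. Take a triangulation of a convex polygon with vertices $1,2,\ldots,n$ in order. Form a skeleton whose root has tree children $1$ and $n$, and in which $j$ has parents $i$ and $k$ for each triangle $i<j<k$. Flips of these skeletons are the usual diagonal flips of triangulations, which is the reason for the name. Any two triangulations are connected by diagonal flips, so all $\frac{1}{n-1}\binom{2n-4}{n-2}$ of these skeletons have the same rooted triples.

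We close with two questions. First, Theorem~\ref{t:algorithm} requires the complete set of displayed triples. What is the complexity of finding a normal network that displays one given set of triples and no triple from another? Second, our arguments depend on the absence of shortcuts, through (S2). Is there a finite list of local moves that connects any two binary tree-child networks with the same rooted triples?

\section*{Data Availability Statement}
No data were generated or analysed in this work.

\end{document}
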